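\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}[subsubsection]{Theorem}
\newtheorem{Lemma}[subsubsection]{Lemma}
\newtheorem{Proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[subsubsection]{Remark}
\newtheorem{Definition}[subsubsection]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\red}{red}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\g}{{\bf g}}

\begin{document}


\title{Co-Bongartz completions beyond the initial cluster}
\author{Claude}
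\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao's co-Bongartz completions project the exchange graph of two-term silting complexes onto the face of a projective module. We extend them to every presilting complex $U$ that is silting over a corner algebra, and prove that geodesics do not leave the face of $U$. This is sharp in the following sense: the faces of all complexes with $r\geq1$ summands involving $s$ indecomposable projectives have the reachable-in-face property if and only if $r=s$.

In particular, we answer a question of Fu, Geng, Liu and Zhou in the negative. There is a string algebra with three simple modules whose exchange graph is connected and has a disconnected face. We also show that the existence of completions compatible with mutations and the non-leaving-face property both fail for representation-finite gentle algebras. Finally, every finite dimensional algebra is, up to Morita equivalence, a $\tau$-tilting reduction of an algebra whose quiver has no oriented cycles other than products of loops.
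\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The clusters of a cluster algebra \cite{FZ1} are the vertices of its {\em exchange graph}, and the clusters containing a given set of cluster variables span a {\em face} of this graph. Fomin and Zelevinsky conjectured that every face is connected \cite[Conjecture 4.14(3)]{FZ2}. Cao and Li \cite{CL} proved this by attaching to each cluster a cluster in the given face.

In \cite{C} Cao axiomatized this construction under the name of {\em co-Bongartz completion} in a {\em $\mathcal G$-system}. He proved that co-Bongartz completions are compatible with mutations, and deduced that a path between two vertices of the face can be replaced by a path inside the face. The face is required to contain the initial cluster. This costs nothing for cluster algebras and $2$-Calabi-Yau categories, where any cluster can be taken as the initial one. For a finite dimensional algebra $A$, a face is given by a two-term presilting complex $U$, or equivalently by a $\tau$-rigid pair, and the requirement is that $U$ be a projective module.

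This restriction has been studied from two sides. Cao, Wang and Zhang \cite[Question B]{CWZ} asked whether an arbitrary $U$ can be completed with respect to every two-term silting complex $T$. They constructed completions, compatible with mutations, for those $T$ with $\Hom(U,T[1])=0$. Fu, Geng, Liu and Zhou \cite{FGLZ} named the conclusion of Cao's theorem, taken for all faces, the {\em reachable-in-face property}. They proved it for gentle algebras and left open whether it holds for all algebras. It is also known for $\tau$-tilting finite algebras, for $2$-Calabi-Yau tilted algebras \cite{C}, and, by recent work of He and Le \cite{HL}, for surface rigid algebras, which include the skew-gentle algebras. The stronger {\em non-leaving-face property} asks that geodesics between vertices of a face stay in the face. It was formulated for algebras in \cite{FGLZ}, and it holds for cluster algebras \cite{STT,CP,W,BZ,FGL}.

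The aim of this paper is to find out how far Cao's theorem extends. Let $U$ have $r$ indecomposable summands, and let $s$ indecomposable projectives occur in its two terms. One always has $r\leq s$. We call $U$ {\em saturated} if $r=s$, that is, if $U$ is induced from a two-term silting complex over a corner algebra $eAe$. Our main result, Theorem \ref{thmmain}, is the following dichotomy.
\begin{itemize}
\item If $r=s$, then $U$ has a co-Bongartz completion with respect to every $T$. These completions are compatible with mutations, and no geodesic leaves the face of $U$.
\item For all $1\leq r<s$ there are $A$ and $U$ for which even reachability in the face of $U$ fails.
\end{itemize}
Thus the question of \cite{FGLZ} has a negative answer. So does the question of \cite{CWZ}, if the completions are to fix the face and be compatible with mutations.

The paper is organized as follows. Section 2 collects the known results that we use. In Section 3 we construct the completions for saturated complexes and prove the non-leaving-face property for their faces. In Section 4 we give two algebras with three simple modules whose exchange graphs are connected and have a disconnected face. One is a string algebra of dimension $10$. The other has dimension $8$, an acyclic quiver and radical square zero. The dichotomy follows.

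Section 5 treats $\tau$-tilting finite algebras, whose faces are all connected. We give a gentle algebra of dimension $6$ with a face that admits no completions compatible with mutations. We give algebras with three simple modules in which two vertices at distance at most $7$ are arbitrarily far apart inside a face. We also give representation-finite gentle algebras without the non-leaving-face property. In Section 6 we show that every algebra with $n$ simple modules is a $\tau$-tilting reduction of an algebra with $2n+1$ simple modules which is triangular up to loops, and hence has a maximal green sequence.

We end with a word on the scope of the dichotomy. It concerns all algebras at once. Over a particular algebra a non-saturated face may well have all the properties above, as the classes just mentioned show, and we do not give a criterion for an individual such face.

\section{Preliminaries}

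\subsection{$\mathcal G$-systems and their faces}

\begin{Definition}\cite[Section 5.1]{C}
A {\bf $\mathcal G$-system} is a set $\mathcal G$ of $\ZZ$-bases of $\ZZ^n$, called {\bf $g$-clusters}, with an initial $g$-cluster $G_0$, subject to three conditions.

{\bf Mutation Condition:} If $G\in\mathcal G$ and $\g\in G$, then $G\cap G'=G\setminus\{\g\}$ for some $G'\in\mathcal G$.

{\bf Co-Bongartz Completion Condition:} If $G\in\mathcal G$ and $J\subseteq G_0$, then there is a basis $H\in\mathcal G$ containing $J$ in which every vector of $G$ has nonnegative coordinates at $H\setminus J$.

{\bf Uniqueness Condition:} If a vector of $\ZZ^n$ has nonnegative coordinates in two $g$-clusters, then the basis vectors with positive coordinate are the same in both.
\end{Definition}

The {\bf exchange graph} $\Gamma$ has the $g$-clusters as vertices. Two of them are adjacent if they share exactly $n-1$ vectors. For a subset $J$ of a $g$-cluster, the {\bf face} $\Gamma_J$ is the full subgraph on the $g$-clusters containing $J$. We write $d_F$ for the distance in a graph $F$; it may be infinite.

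\begin{Definition}
Let $F$ be a face of $\Gamma$.

(i) A {\bf projection} onto $F$ is a map from the vertices of $\Gamma$ to those of $F$ which fixes the vertices of $F$ and sends adjacent vertices to equal or adjacent vertices.

(ii) $F$ is {\bf convex} if it contains every geodesic of $\Gamma$ between two of its vertices.

(iii) $F$ is {\bf reachable} if any two of its vertices that are joined by a path in $\Gamma$ are joined by a path in $F$.
\end{Definition}

A face that is convex, or has a projection, is reachable. The non-leaving-face property says that all faces are convex, and the reachable-in-face property says that all faces are reachable.

\subsection{Two-term silting complexes}

Throughout, $K$ is an algebraically closed field, algebras are finite dimensional and basic, and modules are finitely generated right modules. Let $e_1,\dots,e_n$ be a complete set of primitive orthogonal idempotents of an algebra $A$. Put $P_i=e_iA$, so that $\Hom(P_j,P_i)=e_iAe_j$. Paths are composed from left to right.

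A {\em complex} always means a two-term complex $T=(d_T:T^{-1}\to T^0)$ of projectives without contractible summands, viewed in ${\rm K}^b(\proj A)$. Its {\bf $g$-vector} is $\g(T)=[T^0]-[T^{-1}]\in\ZZ^n$, and $|T|$ is the number of its non-isomorphic indecomposable summands. We put $\EE(T,T')=\Hom(T,T'[1])$. Explicitly,
\begin{equation}\label{eqE}
\begin{aligned}
\EE(T,T')&=\frac{\Hom(T^{-1},T'^{\,0})}{\Hom(T^0,T'^{\,0})\,d_T+d_{T'}\Hom(T^{-1},T'^{\,-1})}\\
&=\Coker\big(\Hom(T^0,H^0(T'))\to\Hom(T^{-1},H^0(T'))\big).
\end{aligned}
\end{equation}
The complex $T$ is {\bf presilting} if $\EE(T,T)=0$, and {\bf silting} if moreover $|T|=n$. These complexes correspond to the $\tau$-rigid pairs and the support $\tau$-tilting pairs, respectively \cite{AIR}.

\begin{Theorem}\label{thmbasic}
(i) \cite{AIR} Every basic presilting complex is a summand of a basic silting complex. If it has $n-1$ summands, it is a summand of exactly two.

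(ii) \cite{AIR} A presilting complex $T$ is determined by $\g(T)$, and $T^0$ and $T^{-1}$ have no common nonzero summand.

(iii) \cite[Section 6.2]{C} The sets $G(T)$ of $g$-vectors of the indecomposable summands of the basic silting complexes $T$ form a $\mathcal G$-system with initial $g$-cluster $G(A)$.

(iv) \cite{AIR,BMRRT} The exchange graph of this $\mathcal G$-system is connected if it is finite, or if $A$ is the path algebra of an acyclic quiver.
\end{Theorem}

We denote this exchange graph by $\Gamma(A)$ and identify its vertices with the basic silting complexes. The algebra $A$ is {\bf $\tau$-tilting finite} if $\Gamma(A)$ is finite. For a basic presilting complex $U$ we write $\Gamma_U(A)$ for the face of $G(U)$, and $C(U)\subseteq\RR^n$ for the cone generated by $G(U)$. By the Uniqueness Condition, two such cones meet in the cone of the largest common summand.

The vertices of $\Gamma(A)$ are partially ordered, with $T\geq T'$ if $\EE(T,T')=0$. The face $\Gamma_U(A)$ has a largest vertex $T_U^+$ and a smallest vertex $T_U^-$ \cite{AIR}. A decreasing path from $A$ to $A[1]$ is a {\bf maximal green sequence}. The {\bf duality} $T\mapsto\Hom_A(T,A)[1]$ gives an order-reversing isomorphism $\Gamma(A)\cong\Gamma(A^{\rm op})$ which negates $g$-vectors.

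\begin{Lemma}\label{lemtop}
Let $P$ be projective. If $U\oplus P$ is presilting, then $P\in\add T_U^+$. If $U\oplus P[1]$ is presilting, then $P[1]\in\add T_U^-$.
\end{Lemma}
\begin{proof}
Take a vertex $T$ with $U\oplus P\in\add T$. Since $T_U^+\geq T$, we have $\EE(T_U^+,P)=0$. Also $\EE(P,-)=0$. Hence $T_U^+\oplus P$ is presilting, and so $P\in\add T_U^+$. The second statement is dual.
\end{proof}

\subsection{Reduction and chambers}

We regard $\theta\in\RR^n$ as the additive function $\theta(X)=\sum_i\theta_i\dim Xe_i$ on $\md A$. Let $U$ be a basic presilting complex. Put
$$\mathcal W_U=\{X\in\md A\mid \Hom(d_U,X)\text{ is bijective}\},\qquad A_U=\End(T_U^+)/[U],$$
where $[U]$ is the ideal of maps factoring through $\add U$. The algebra $A_U$ is the {\bf $\tau$-tilting reduction} of $A$ at $U$.

\begin{Theorem}\label{thmred}{\rm(\cite{J}, \cite[Section 4]{As})}
The subcategory $\mathcal W_U$ is closed under kernels, cokernels and extensions, and is equivalent to $\md A_U$. There is a bijection $U\oplus V\mapsto\red_UV$ from the basic presilting complexes over $A$ containing $U$ to the basic presilting complexes over $A_U$. It is compatible with direct sums and induces an order-preserving isomorphism $\Gamma_U(A)\cong\Gamma(A_U)$. The function $\g(\red_UV)$ is the restriction of $\g(V)$ to $\mathcal W_U$.
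\end{Theorem}

A module $X$ is {\bf $\theta$-semistable} if $\theta(X)=0$ and $\theta(Y)\leq0$ for all submodules $Y$. For $X\neq0$, the set of such $\theta$ is the {\bf wall} of $X$. The {\bf chambers} are the connected components of the complement of the closure of the union of the walls.

\begin{Theorem}\label{thmchamber}\cite{BST,As}
The chambers are exactly the interiors of the cones $C(T)$ of the basic silting complexes $T$.
\end{Theorem}

\section{Co-Bongartz completions for saturated complexes}

In this section we prove the positive half of the dichotomy.

\subsection{Co-Bongartz completions and geodesics in $\mathcal G$-systems}

\begin{Definition}
Let $J$ be a subset of any $g$-cluster of a $\mathcal G$-system, and let $\pi:\ZZ^n\to\ZZ^n/\ZZ J$ be the quotient map. A {\bf co-Bongartz completion} of $J$ with respect to a $g$-cluster $G$ is a $g$-cluster $H\supseteq J$ such that every vector of $\pi(G)$ is a nonnegative combination of $\pi(H\setminus J)$.
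\end{Definition}

For $J\subseteq G_0$ this is Cao's definition. The next lemma isolates the argument of \cite[Section 5]{C}, which does not use $J\subseteq G_0$.

\begin{Lemma}\label{lemspan}
If $H$ and $H'$ are co-Bongartz completions of $J$ with respect to $G$ and $G'$, then $J\cup(G\cap G')$ lies in the span of $H\cap H'$.
\end{Lemma}
\begin{proof}
We have $J\subseteq H\cap H'$. Let $\g\in G\cap G'$. For large $N$, the vector $\g+N\sum_{{\bf h}\in J}{\bf h}$ has nonnegative coordinates in both $H$ and $H'$. By the Uniqueness Condition it lies in the span of $H\cap H'$. Hence so does $\g$.
\end{proof}

Taking $G=G'$ shows that a co-Bongartz completion is unique if it exists. We denote it by $\mathcal T_J(G)$. The passage from a projection to convexity in the next proof goes back to Sleator, Tarjan and Thurston \cite{STT}. Fu, Geng and Liu \cite{FGL} applied it to Bongartz completions in cluster algebras.

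\begin{Proposition}\label{proconvex}
Suppose that $\mathcal T_J(G)$ exists for every $G$. Then $\mathcal T_J$ is a projection onto $\Gamma_J$. A path from $G_1\in\Gamma_J$ to $G_2\in\Gamma_J$ that leaves $\Gamma_J$ has length at least $d_{\Gamma_J}(G_1,G_2)+2$. In particular, $\Gamma_J$ is convex.
\end{Proposition}
\begin{proof}
Clearly $\mathcal T_J$ fixes $\Gamma_J$. Let $G$ and $G'$ be adjacent. By Lemma \ref{lemspan}, their completions share at least $n-1$ vectors. So $\mathcal T_J$ is a projection.

Suppose moreover that $J\subseteq G$ and $J\not\subseteq G'$. Then $J\cup(G\cap G')=G$, and the lemma gives $\mathcal T_J(G')=\mathcal T_J(G)$. Thus $\mathcal T_J$ collapses each step of a path that leaves $\Gamma_J$ and each step that returns to it.
\end{proof}

\subsection{Saturated complexes}

\begin{Definition}
The {\bf support} $\supp U$ of a basic presilting complex $U$ is the set of $i$ such that $P_i$ is a summand of $U^0\oplus U^{-1}$. We call $U$ {\bf saturated} if $|U|=|\supp U|$.
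\end{Definition}

Since $G(U)$ is linearly independent, we always have $|U|\leq|\supp U|$. The saturated complexes are the complexes $S\otimes_{eAe}eA$, where $e$ is an idempotent and $S$ is a basic silting complex over $eAe$. The case treated in \cite{C} is $S=eAe$.

\begin{Lemma}\label{lemsat}
Let $U$ be saturated with support $I$. Put $e=\sum_{i\in I}e_i$ and $\bar A=A/(e)$. Then $G(U)$ is a basis of $\ZZ^I$, and $\mathcal W_U=\md\bar A$. Under the resulting identification of $A_U$ with $\bar A$, we have $\red_UV\cong V\otimes_A\bar A$.
\end{Lemma}
\begin{proof}
The set $G(U)$ is part of a basis of $\ZZ^n$, lies in $\ZZ^I$ and has $|I|$ elements. So it is a basis of $\ZZ^I$. If $Xe=0$, then $X\in\mathcal W_U$. Conversely, every vector of $G(U)$ vanishes on $X\in\mathcal W_U$. Hence all of $\ZZ^I$ does, and $Xe=0$.

By the first line of (\ref{eqE}), $\EE(V\otimes\bar A,V'\otimes\bar A)$ is a quotient of $\EE(V,V')$ for any complexes $V,V'$. So $V\otimes\bar A$ is presilting whenever $V$ is. It has the same $g$-vector as $\red_UV$, and the last claim follows from Theorem \ref{thmbasic} (ii).
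\end{proof}

\begin{Theorem}\label{thmsat}
Let $U$ be a saturated complex over $A$. Then $G(U)$ has a co-Bongartz completion with respect to every vertex of $\Gamma(A)$. These completions form a projection onto $\Gamma_U(A)$, and $\Gamma_U(A)$ is convex.
\end{Theorem}
\begin{proof}
Keep the notation of Lemma \ref{lemsat} and put $P=eA$. Both $U$ and $P$ are saturated with support $I$. So they have the same quotient map $\pi:\ZZ^n\to\ZZ^n/\ZZ^I$. By Theorem \ref{thmred} and Lemma \ref{lemsat}, each of the families
$$\{\pi(G(T')\setminus G(P))\mid T'\in\Gamma_P(A)\},\qquad\{\pi(G(T'')\setminus G(U))\mid T''\in\Gamma_U(A)\}$$
is the family of all $g$-clusters of $\bar A$.

Let $T$ be a vertex of $\Gamma(A)$. By Theorem \ref{thmbasic} (iii), $G(P)$ has a co-Bongartz completion $G(T')$ with respect to $G(T)$. Choose $T''\in\Gamma_U(A)$ giving the same $g$-cluster of $\bar A$ as $T'$. Then $G(T'')$ is a co-Bongartz completion of $G(U)$ with respect to $G(T)$. Now apply Proposition \ref{proconvex}.
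\end{proof}

\begin{Remark}
The existence of these completions does not follow from the axioms of a $\mathcal G$-system. Take the eight bases $\{\pm{\bf e}_1,\pm{\bf e}_2,\pm{\bf e}_3\}$ of $\ZZ^3$ and subdivide the negative orthant into three cones at $-{\bf e}_1-{\bf e}_2-{\bf e}_3$. The result is a $\mathcal G$-system at $\{{\bf e}_1,{\bf e}_2,{\bf e}_3\}$. In it, $\{-{\bf e}_1\}$ has no co-Bongartz completion with respect to $\{{\bf e}_1,-{\bf e}_2,-{\bf e}_3\}$.
\end{Remark}

\section{Failure of the reachable-in-face property}

If $A$ has at most two simple modules, then a face is a vertex, an edge or the whole graph. So three is the least number of simple modules for which a counterexample can exist.

\subsection{A connected exchange graph with a disconnected face}

Let $(p,q)$ be $(1,1)$ or $(0,2)$. Consider the quiver
$$\xymatrix@C=14mm@R=11mm{1\ar[rr]^{\sigma}\ar@<.6ex>[dr]^{q}&&3\ar@<.6ex>[dl]^{p}\\
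&2\ar@<.6ex>[ul]^{p}\ar@<.6ex>[ur]^{q}&}$$
It has one arrow $\sigma:1\to3$, it has $p$ arrows $2\to1$ and $p$ arrows $3\to2$, and it has $q$ arrows $1\to2$ and $q$ arrows $2\to3$. Let $\Lambda=\Lambda(p,q)$ be its path algebra modulo all paths of length at least two, except those of the form $2\to1\to3$ or $1\to3\to2$.

Then $\Lambda(1,1)$ is a string algebra of dimension $10$. The algebra $\Lambda(0,2)$ has dimension $8$, an acyclic quiver and radical square zero. In both cases $e_1\Lambda e_3=K\sigma$, so
$$U=(P_3\xrightarrow{\ \sigma\ }P_1)$$
is presilting. Exchanging $1$ and $3$ gives $\Lambda\cong\Lambda^{\rm op}$. So the duality acts on $\Gamma(\Lambda)$. It fixes $U$ and exchanges $P_i$ with $P_{4-i}[1]$.

Call a complex $T$ {\bf upper} if $P_2$ is not a summand of $T^{-1}$, and {\bf lower} if $P_2$ is not a summand of $T^0$. By Theorem \ref{thmbasic} (ii) and (iii), a silting complex has exactly one of these properties. The duality exchanges them.

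Let $\Omega\subseteq\Lambda$ be the subalgebra generated by the $e_i$, by $\sigma$ and by the arrows starting at $2$. It is the path algebra of an acyclic quiver. The following lemma is a variant of Aoki's sign decomposition \cite{Ao}.

\begin{Lemma}\label{lemupper}
The functor $-\otimes_\Omega\Lambda$ gives a bijection between the upper presilting complexes over $\Omega$ and those over $\Lambda$. It preserves $g$-vectors and direct sums. Hence it identifies the full subgraphs of $\Gamma(\Omega)$ and $\Gamma(\Lambda)$ on the upper vertices.
\end{Lemma}
\begin{proof}
We have $e_i\Lambda e_j=e_i\Omega e_j$ for $j\neq2$. So every upper complex over $\Lambda$ comes from $\Omega$. Moreover, if $T$ and $T'$ are upper, the spaces $\Hom(T^{-1},T'^{\,0})$ and $\Hom(T^{-1},T'^{\,-1})$ are the same over both algebras.

The additional maps $T^0\to T'^{\,0}$ over $\Lambda$ are given by paths of positive length ending at $2$. Their composites with $d_T$ vanish, because every path with $2$ as an inner vertex is zero. By (\ref{eqE}), $\EE(T,T')$ is the same over both algebras. Injectivity on isomorphism classes follows from Theorem \ref{thmbasic} (ii).
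\end{proof}

\begin{Theorem}\label{thmdisconnected}
The graph $\Gamma(\Lambda)$ is connected. Its face $\Gamma_U(\Lambda)$ is the disjoint union of two doubly infinite paths, one containing $T_U^+$ and the other containing $T_U^-$.
\end{Theorem}
\begin{proof}
The common summand of an upper vertex and an adjacent lower vertex has support $\{1,3\}$. So it is induced from a silting complex over the corner algebra $K(1\to3)$, and is one of
\begin{equation}\label{eqfive}
P_1\oplus P_3,\quad P_1\oplus U,\quad U\oplus P_3[1],\quad P_1[1]\oplus P_3[1],\quad P_1[1]\oplus P_3.
\end{equation}
This holds over $\Omega$ as well as over $\Lambda$.

We first show that $\Gamma(\Lambda)$ is connected. Let $T$ be an upper vertex, regarded as a vertex of $\Gamma(\Omega)$. By Theorem \ref{thmbasic} (iv) it is joined to the lower vertex $\Omega[1]$. Stop such a path just before its first lower vertex. By Lemma \ref{lemupper}, we obtain a path in $\Gamma(\Lambda)$ from $T$ to a vertex containing one of the complexes (\ref{eqfive}). By duality, the same holds for lower vertices. So every vertex is joined to the face of one of $P_1$, $P_3$, $P_1[1]$, $P_3[1]$.

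By Lemma \ref{lemsat}, these four faces are isomorphic to $\Gamma(\Lambda/(e_1))$ or $\Gamma(\Lambda/(e_3))$. For $(p,q)=(0,2)$ both quotients are Kronecker algebras. For $(p,q)=(1,1)$ both are Nakayama algebras, hence representation-finite. So the four faces are connected. The first two contain $\Lambda$ and the last two contain $\Lambda[1]$. The faces of $P_3$ and $P_1[1]$ meet, because $e_3\Lambda e_1=0$. Hence $\Gamma(\Lambda)$ is connected.

Now we determine $\Gamma_U(\Lambda)$. Over $\Omega$, the category $\mathcal W_U$ consists of the representations on which $\sigma$ is invertible. Identify the vertices $1$ and $3$ along $\sigma$, and call the resulting vertex $x$. Since $p+q=2$, the reduction $\Omega_U$ is the Kronecker algebra $K(2\rightrightarrows x)$. Restriction to $\mathcal W_U$ sends $\theta$ to $(\theta_2,\theta_x)=(\theta_2,\theta_1+\theta_3)$.

The indecomposable presilting complexes over the Kronecker algebra with $\theta_2\geq0$ form two sequences, with $g$-vectors
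$$(a,1-a)\quad\text{and}\quad(a,-1-a),\qquad a=0,1,2,\dots$$
The silting complexes with $\theta_2\geq0$ are the sums of two consecutive terms of one sequence. The initial terms are $\red_UP_1$ and $\red_UP_3[1]$.

By Lemma \ref{lemupper}, the upper vertices of $\Gamma_U(\Lambda)$ therefore span two disjoint one-sided infinite paths. One starts at a vertex containing $P_1$, and the other at a vertex containing $P_3[1]$. By duality, the same is true of the lower vertices. By (\ref{eqfive}), the only further edges of $\Gamma_U(\Lambda)$ are those given by $P_1\oplus U$ and $U\oplus P_3[1]$. So we obtain two disjoint doubly infinite paths. By Lemma \ref{lemtop}, $T_U^+$ is an endpoint of the first of these edges and $T_U^-$ is an endpoint of the second.
\end{proof}

\begin{Remark}
Algebras with two simple modules and a disconnected exchange graph are well known \cite{DIJ,T}. The point of Theorem \ref{thmdisconnected} is that the two components become joined outside the face. The algebra $\Lambda(1,1)$ shows that the theorem of \cite{FGLZ} on gentle algebras does not extend to string algebras.
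\end{Remark}

\subsection{The dichotomy}

\begin{Theorem}\label{thmmain}
Let $1\leq r\leq s$. Let $\mathcal F_{r,s}$ be the class of faces $\Gamma_U(A)$, where $A$ is any algebra and $U$ is any basic presilting complex over $A$ with $|U|=r$ and $|\supp U|=s$. The following are equivalent.

(i) $r=s$.

(ii) Every face in $\mathcal F_{r,s}$ has a projection.

(iii) Every face in $\mathcal F_{r,s}$ is convex.

(iv) Every face in $\mathcal F_{r,s}$ is reachable.
\end{Theorem}
\begin{proof}
By Theorem \ref{thmsat}, (i) implies (ii) and (iii). Each of these implies (iv). Assume now that $r<s$, and put $c=s-r-1\geq0$.

Add to the quiver of $\Lambda=\Lambda(0,2)$ new vertices $z_1,\dots,z_c$ and one arrow $1\to z_l$ for each $l$. Let $\Lambda'$ be the algebra with this quiver and radical square zero. Put $Z=\bigoplus_lP_{z_l}$ and
$$U'=(P_3\oplus Z\longrightarrow P_1),$$
where the map is given by $\sigma$ and the new arrows. This map is injective and $P_1$ is indecomposable, so $U'$ is indecomposable. The module $H^0(U')$ vanishes at $3$ and at each $z_l$. So $U'\oplus Z[1]$ is presilting by (\ref{eqE}).

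By Lemma \ref{lemsat}, $\Gamma_{Z[1]}(\Lambda')\cong\Gamma(\Lambda)$, and this isomorphism takes $F=\Gamma_{U'\oplus Z[1]}(\Lambda')$ to $\Gamma_U(\Lambda)$. By Theorem \ref{thmdisconnected}, $F$ has two vertices that are joined in $\Gamma(\Lambda')$ but not in $F$.

We claim that they are not joined in $\Gamma_{U'}(\Lambda')$ either. By Lemma \ref{lemtop}, $Z[1]$ is a summand of $T_{U'}^-$, which corresponds to the smallest vertex $\Lambda'_{U'}[1]$ of $\Gamma(\Lambda'_{U'})$. So $\red_{U'}Z[1]$ is a shifted projective, and in particular it is saturated. By Theorem \ref{thmsat}, $F$ is a reachable face of $\Gamma_{U'}(\Lambda')\cong\Gamma(\Lambda'_{U'})$. This proves the claim.

Thus $\Gamma_{U'}(\Lambda')$ is not reachable. The same is then true of the face of $U'\oplus K^{r-1}$ over $\Lambda'\times K^{r-1}$. This complex has $r$ summands, and its support has $c+2+(r-1)=s$ elements. So (iv) fails.
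\end{proof}

\section{Faces over $\tau$-tilting finite algebras}

Over a $\tau$-tilting finite algebra every face is connected, by Theorem \ref{thmred} and Theorem \ref{thmbasic} (iv). In this section we show that such a face need not have a projection and need not be convex.

\subsection{Algebras with three simple modules}

Arbitrarily large polygons occur as exchange graphs of algebras with two simple modules \cite{AHIKM}. We construct large polygonal faces around which there is a short path.

Fix $m\geq1$. Let $N$ be a vector space with basis $v_1,\dots,v_m$, and let $N_a$ be the span of $v_1,\dots,v_a$. Let $E_{ba}$ be the matrix unit sending $v_a$ to $v_b$. Let $R\subseteq\End_K(N)$ be the local algebra spanned by the identity and the $E_{ba}$ with $b>a$. Then $N$ is a left $R$-module and $M=\Hom_K(N,K)$ is a right $R$-module. Put
$$A_m=\begin{pmatrix}K&M&K\sigma\\0&R&N\\0&0&K\end{pmatrix},$$
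where the product $M\times N\to K\sigma$ is {\em zero}. The algebra $A_1$ has quiver $1\to2\to3$, $1\to3$ and radical square zero. It is a representation-finite gentle algebra of dimension $6$.

Put $U=(\sigma:P_3\to P_1)$. For $0\leq i\leq j\leq m$ put
$$X_{ij}=\big(N_j\otimes P_3\longrightarrow P_2\oplus(N_j/N_i)\otimes P_1\big).$$
The first component is given by the inclusion $N_j\subseteq N=\Hom(P_3,P_2)$. The second is the quotient map tensored with $\sigma$. Thus $\g(X_{ij})=(j-i,1,-j)$ and $X_{00}=P_2$.

Transposition about the antidiagonal gives $R\cong R^{\rm op}$, and hence an isomorphism $A_m\cong A_m^{\rm op}$ exchanging $1$ and $3$. So the duality acts on $\Gamma(A_m)$. It fixes $U$ and exchanges $P_i$ with $P_{4-i}[1]$. Let $Y_{ij}$ be the dual of $X_{ij}$.

\begin{Lemma}\label{lemlist}
The vertices of $\Gamma(A_m)$ whose cones lie in the orthant $\theta_1,\theta_2\geq0\geq\theta_3$ are the following.
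\begin{enumerate}
\item[(a)] $X_{ij}\oplus X_{i+1,j}\oplus X_{i,j+1}$ and $X_{i+1,j}\oplus X_{i,j+1}\oplus X_{i+1,j+1}$, for $0\leq i<j<m$.
\item[(b)] $X_{ii}\oplus X_{i,i+1}\oplus X_{i+1,i+1}$, for $0\leq i<m$.
\item[(c)] $P_1\oplus X_{0i}\oplus X_{0,i+1}$ and $U\oplus X_{im}\oplus X_{i+1,m}$, for $0\leq i<m$.
\item[(d)] $P_1\oplus U\oplus X_{0m}$ and $U\oplus X_{mm}\oplus P_3[1]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We first check that $X_{ij}$ is indecomposable. Otherwise it has an indecomposable summand not involving $P_2$, which must be $P_3[1]$, $U$ or $P_1$. The first two are impossible, because $N_j\to N$ is injective and $\Hom(P_1,P_2)=0$. The last is impossible, because $N_j\to N_j/N_i$ is surjective and $MN=0$.

Next we compute $\EE(X_{ij},X_{i'j'})$. Let $H=H^0(X_{i'j'})$. Then $He_3\cong N/N_{i'}$, and $\sigma$ maps $He_1$ isomorphically onto $N_{j'}/N_{i'}$. Since $MN=0$, formula (\ref{eqE}) gives
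$$\EE(X_{ij},X_{i'j'})=\frac{\Hom_K(N_j,N/N_{i'})}{\bar R+\Hom_K(N_j/N_i,N_{j'}/N_{i'})},$$
where $\bar R$ is the image of $R$. The numerator has a basis consisting of the $E_{ba}$ with $a\leq j$ and $b>i'$. The denominator is spanned by the identity, the $E_{ba}$ with $b>a$, and the $E_{ba}$ with $a>i$ and $b\leq j'$. The basis vectors not on this list are those with
$$i'<b\leq a\leq i\qquad\text{or}\qquad j'<b\leq a\leq j.$$
If at most one such vector exists, the identity removes it. So $\EE(X_{ij},X_{i'j'})=0$ if $i\leq i'+1$ and $j\leq j'+1$, unless both are equalities and $i\neq j$. This covers all pairs of complexes $X$ occurring in (a)--(c).

Formula (\ref{eqE}) also gives
$$\EE(X_{0j},P_1)=\EE(X_{ij},U)=\EE(U,X_{im})=\EE(P_3[1],X_{mm})=0,$$
and it shows that $P_1\oplus U$ and $U\oplus P_3[1]$ are presilting. Since $\EE(P_1,-)$ and $\EE(-,P_3[1])$ vanish, all the listed complexes are silting.

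Finally, use the coordinates $(i,j)=(-\theta_1-\theta_3,-\theta_3)$ on the plane $\theta_2=1$. The orthant meets this plane in the region $j\geq0$, $i\leq j$. The complex $X_{ij}$ gives the point $(i,j)$. The complexes $P_1$, $U$ and $P_3[1]$ give the directions $(-1,0)$, $(0,1)$ and $(1,1)$. The cones in (a) and (b) cover the triangle $0\leq i\leq j\leq m$, and those in (c) and (d) cover the rest of the region. So the listed cones cover the orthant, and the list is complete.
\end{proof}

\begin{Theorem}\label{thmthree}
(i) The algebra $A_m$ is $\tau$-tilting finite, and $\Gamma_U(A_m)$ is a cycle of length $2m+4$.

(ii) There are two vertices at distance $m+2$ in $\Gamma_U(A_m)$ and at distance at most $7$ in $\Gamma(A_m)$.

(iii) There is no projection of $\Gamma(A_1)$ onto $\Gamma_U(A_1)$.
\end{Theorem}
\begin{proof}
(i) Let $T$ be a vertex. If $P_1$ occurs in $T^{-1}$, then it does not occur in $T^0$. So $\Hom(P_1,T^0)=0$, and $P_1[1]$ is a summand of $T$. Dually, if $P_3$ occurs in $T^0$, then $P_3$ is a summand of $T$. In all other cases $T$ or its dual is listed in Lemma \ref{lemlist}.

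It follows that $\Gamma_{P_1}(A_m)$ is finite, as only two vertices contain $P_1\oplus P_3$. By Lemma \ref{lemsat}, $\Gamma_{P_1[1]}(A_m)$ is isomorphic to $\Gamma_{P_1}(A_m)$. By duality, $\Gamma_{P_3}(A_m)$ is finite too. Hence $\Gamma(A_m)$ is finite.

A vertex containing $U$ contains neither $P_1[1]$ nor $P_3$. The listed vertices containing $U$ form a path with $m+2$ vertices, from $P_1\oplus U\oplus X_{0m}$ to $U\oplus X_{mm}\oplus P_3[1]$. The dual path goes from $P_3[1]\oplus U\oplus Y_{0m}$ to $U\oplus Y_{mm}\oplus P_1$. Together they form a cycle of length $2m+4$.

(ii) The last vertices of these two paths are opposite on the cycle. They are joined by the following path of length $7$:
\begin{gather*}
U\oplus X_{mm}\oplus P_3[1],\quad P_1[1]\oplus X_{mm}\oplus P_3[1],\quad A_m[1],\quad P_1[1]\oplus P_2[1]\oplus P_3,\\
P_1[1]\oplus P_2\oplus P_3,\quad A_m,\quad P_1\oplus Y_{mm}\oplus P_3,\quad P_1\oplus Y_{mm}\oplus U.
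\end{gather*}
The second term is silting because $H^0(X_{mm})e_1=0$, and the seventh is its dual. The fourth and fifth are silting because $e_iA_me_j=0$ for $i>j$.

(iii) Each quotient $A_1/(e_i)$ is a path algebra with two vertices and one arrow. So the faces of the $P_i$ and of the $P_i[1]$ are pentagons. The summands that accompany $P_1[1]$ in its pentagon are $P_2$, $P_3$, $P_2[1]$, $P_3[1]$ and $X_{11}$.

By the proof of (i), the remaining indecomposable presilting complexes are $U$, $X_{01}$, $X_{11}$, $Y_{01}$ and $Y_{11}$. The complex $X_{01}$ lies in four listed vertices and in no others. The complex $X_{11}$ lies in three listed vertices and in two vertices containing $P_1[1]$. Together with duality, this shows that the face of every indecomposable presilting complex other than $U$ is a cycle of length at most $5$. The face of $U$ is a hexagon.

Each edge lies in exactly two of these eleven cycles. So, as chains with coefficients in $\ZZ/2$, the hexagon is the sum of the ten short cycles. A projection induces a map of chain complexes which fixes the hexagon. It sends each short cycle to a $1$-cycle of the hexagon with at most five edges, that is, to zero. This is a contradiction.
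\end{proof}

\subsection{Representation-finite gentle algebras}

For $k\geq1$, let $D_k$ be the algebra with vertices $1,\dots,2k$, arrows
$$a_c:c\to c+1\quad(1\leq c<2k),\qquad b_c:c+1\to c\quad(1\leq c<2k,\ c\neq k),$$
and relations $a_cb_c=b_ca_c=0$ for $c\neq k$. It is gentle, and $U=(a_k:P_{k+1}\to P_k)$ is presilting.

A string over $D_k$ cannot turn back. So by \cite{BR}, the indecomposable modules are the thin modules given by an interval $\{p+1,\dots,q\}$, with $0\leq p<q\leq2k$, and a choice of one arrow between $c$ and $c+1$ for each $p<c<q$. In particular, $D_k$ is representation-finite.

The fan in the next proof is one of the permutree fans of Pilaud and Pons \cite{PP}. The idea of a shortcut around a permutahedral face appears, for graph associahedra, in the work of Manneville and Pilaud \cite{MP}.

\begin{Theorem}\label{thmgentle}
There are two vertices at distance $k^2$ in $\Gamma_U(D_k)$ and at distance at most $4k$ in $\Gamma(D_k)$. In particular, $D_k$ does not have the non-leaving-face property for $k\geq5$.
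\end{Theorem}
\begin{proof}
Write $\theta_i=x_{i-1}-x_i$, where $(x_0,\dots,x_{2k})$ is taken modulo the constant vectors. Let $X$ be an indecomposable module on $\{p+1,\dots,q\}$. Then $\theta(X)=x_p-x_q$. The indecomposable submodules of $X$ are given by the subintervals $\{c+1,\dots,d\}$ such that $c=p$ or $a_c$ is chosen, and $d=q$ or $b_d$ is chosen. Hence $X$ is $\theta$-semistable if and only if
$$x_p=x_q,\qquad x_c\leq x_p\ \text{ if $a_c$ is chosen},\qquad x_c\geq x_p\ \text{ if $b_c$ is chosen}.$$
Both choices are available unless $c=k$. So the union of the walls is the union of the sets $\{x_p=x_q\geq x_k\}$ for $p<k<q$ and of the hyperplanes $\{x_p=x_q\}$ for all other $p<q$.

In particular, the region given by a total order of $x_0,\dots,x_{2k}$ lies in a chamber. By Theorem \ref{thmchamber}, it determines a vertex of $\Gamma(D_k)$. Two orders that differ by an adjacent transposition determine equal or adjacent vertices, because the corresponding cones share a set of codimension one.

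If $x_k$ is smallest in the order, then the whole boundary of the region lies in walls, so the region is itself a chamber. The vector $\g(U)$ is the point with $x_k=-1$ and all other coordinates zero. It lies in the closure of each of these chambers, and their closures cover a neighbourhood of it. So these chambers are exactly the vertices of $\Gamma_U(D_k)$. The distance between two of them in $\Gamma_U(D_k)$ is the number of pairs on which their orders disagree.

Write $L$ for the chain $x_0<\dots<x_{k-1}$ and $L'$ for the chain $x_{k+1}<\dots<x_{2k}$. The orders $x_k<L<L'$ and $x_k<L'<L$ are at distance $k^2$ in the face. Moving $x_k$ to the top, by $2k$ adjacent transpositions each, turns them into $L<L'<x_k$ and $L'<L<x_k$. These two regions lie in the convex set $\{L<x_k,\ L'<x_k\}$, which meets no wall. So they determine the same vertex, and the distance in $\Gamma(D_k)$ is at most $4k$.
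\end{proof}

\section{Reductions of weakly triangular algebras}

An algebra $C$ with $l$ simple modules is {\bf weakly triangular} if its vertices can be ordered so that $e_iCe_j=0$ for $i>j$. Equivalently, its quiver becomes acyclic when the loops are removed. In this case the complexes
$$P_1[1]\oplus\dots\oplus P_t[1]\oplus P_{t+1}\oplus\dots\oplus P_l,\qquad 0\leq t\leq l,$$
form a maximal green sequence of length $l$. By Lemma \ref{lemsat}, the reduction of $C$ at a saturated complex is again weakly triangular. In this section we show that its other reductions can be arbitrary.

The construction is inspired by the theorem of Neeman, Ranicki and Schofield \cite{NRS} that every finitely presented algebra is Morita equivalent to a universal localization of a finite dimensional algebra. Here the inverted maps must in addition form a presilting complex.

\subsection{A bound on the distance to the largest completion}

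\begin{Lemma}\label{lembound}
Let $C$ be weakly triangular with the $2n+1$ vertices $0$, $i$, $i'$ $(1\leq i\leq n)$. Let $V=\bigoplus_{i=1}^nV_i$ be a basic presilting complex with indecomposable summands $V_i=(P_{i'}\to P_i)$. Suppose that $\EE(V_j,P_i)=0$ for $1\leq i\leq j\leq n$. Then
$$d_{\Gamma(C)}(C,T_V^+)\leq n(2n+1).$$
\end{Lemma}
\begin{proof}
We use induction on $n$. For $n=0$ we have $T_V^+=C$. Let $n\geq1$. By Lemma \ref{lemtop}, $T_V^+$ contains $P_1$. Put $C'=C/(e_1)$ and $C''=C'/(e_{1'})$. Lemma \ref{lemsat} gives order-preserving isomorphisms
$$\Gamma_{P_1}(C)\cong\Gamma(C'),\qquad\Gamma_{P_{1'}[1]}(C')\cong\Gamma(C'').$$
The first sends $C$ to $C'$ and the summand $V_1$ to $P_{1'}[1]$. The second sends $C'[1]$ to $C''[1]$. So $T_V^+$ corresponds to $T_{V''}^+$, where $V''=\bigoplus_{i\geq2}V_i\otimes C''$.

The spaces $\EE$ over $C''$ are quotients of those over $C$. So $C''$ and $V''$ satisfy the hypotheses. Now go from $C'$ to $C'[1]$, then from $C''[1]$ to $C''$, and then to $T_{V''}^+$. This takes at most
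$$2n+(2n-1)+(n-1)(2n-1)=n(2n+1)$$
steps.
\end{proof}

\subsection{Every algebra is a reduction}

\begin{Theorem}\label{thmuniversal}
Let $B$ be an algebra with $n$ simple modules. There is a weakly triangular algebra $A$ with $2n+1$ simple modules such that $B$ is a $\tau$-tilting reduction of $A$. Moreover, $A$ has a basic presilting complex $U$ with
$$d_{\Gamma(A)}(T_U^+,T_U^-)\leq(2n+1)^2,\qquad d_{\Gamma_U(A)}(T_U^+,T_U^-)\geq d_{\Gamma(B)}(B,B[1]).$$
\end{Theorem}
\begin{proof}
Let $\varepsilon_1,\dots,\varepsilon_n$ be a complete set of primitive orthogonal idempotents of $B$. Put $B^+=\bigoplus_{i\leq j}\varepsilon_iB\varepsilon_j$ and $B^-=\bigoplus_{i\geq j}\varepsilon_iB\varepsilon_j$. Consider the subalgebra
$$A=\begin{pmatrix}B^+&B&B\\0&K&B\\0&0&B^-\end{pmatrix}\subseteq M_3(B),$$
and write $u_{ab}$ for the matrix units. The elements $e_i=\varepsilon_iu_{11}$, $e_0=u_{22}$ and $e_{i'}=\varepsilon_iu_{33}$ form a complete set of primitive orthogonal idempotents. The algebra $A$ is weakly triangular for the order $1,\dots,n,0,n',\dots,1'$.

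Let $U_i=(\varepsilon_iu_{13}:P_{i'}\to P_i)$ and $U=\bigoplus_iU_i$. By (\ref{eqE}),
$$\EE(U,U)=B/(B^++B^-)=0,\qquad\EE(U_j,P_i)=\varepsilon_iB\varepsilon_j/\varepsilon_iB^+\varepsilon_j,$$
and the second space vanishes for $i\leq j$. So Lemma \ref{lembound} gives $d_{\Gamma(A)}(A,T_U^+)\leq n(2n+1)$. The same construction applied to $B^{\rm op}$ produces $A^{\rm op}$ and the dual of $U$. Hence $d_{\Gamma(A)}(A[1],T_U^-)\leq n(2n+1)$. Since $A$ and $A[1]$ are joined by a path of length $2n+1$, the first inequality follows.

For an $A$-module $X$ put $X_a=Xu_{aa}$. Then $X\in\mathcal W_U$ if and only if $u_{13}=u_{12}u_{23}:X_1\to X_3$ is bijective. The additive function $\dim X_2-\dim X_1$ is therefore nonnegative on $\mathcal W_U$. So the modules on which it vanishes form a Serre subcategory $\mathcal S$ of $\mathcal W_U$. These are the modules on which $u_{12}$ and $u_{23}$ are bijective.

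For $X\in\mathcal S$, identify $X_1$, $X_2$ and $X_3$ with one space $Y$ along these bijections. We have $(bu_{12})(cu_{23})=bc\,u_{13}$. Taking $b=1$ or $c=1$ shows that $bu_{12}$, $bu_{23}$ and $bu_{13}$ act on $Y$ by the same operator. The general identity then shows that these operators make $Y$ a $B$-module. The identities $(bu_{11})u_{12}=bu_{12}$ and $u_{23}(bu_{33})=bu_{23}$ show that the diagonal entries act by the same operators. Hence $Y\mapsto(Y,Y,Y)$ is an equivalence $\md B\to\mathcal S$.

It follows that $B\cong A_U/(f)$ for an idempotent $f$. We may take $f$ to be the idempotent of a summand $V$ of $T_U^+$ having no summand in common with $U$. Then $T_{U\oplus V}^+=T_U^+$, and so $A_{U\oplus V}=A_U/(f)\cong B$.

Finally, apply Theorem \ref{thmsat} and Lemma \ref{lemsat} to the projective module $fA_U$. This gives a map
$$\Gamma_U(A)\cong\Gamma(A_U)\longrightarrow\Gamma_{fA_U}(A_U)\cong\Gamma(B)$$
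which does not increase distances. A coordinate projection maps the positive orthant onto the positive orthant, and the negative orthant onto the negative orthant. So this map sends $T_U^+$ to $B$ and $T_U^-$ to $B[1]$. The second inequality follows.
\end{proof}

In particular, every algebra $B$ for which $B$ and $B[1]$ lie in different components of $\Gamma(B)$ gives an algebra $A$ that has a maximal green sequence and fails the reachable-in-face property.

\begin{Remark}
Loops cannot be avoided in Theorem \ref{thmuniversal}. Suppose that the quiver of $A$ is acyclic with $l$ vertices. Then ${\rm HH}_0(A)=A/[A,A]$ has dimension $l$. The dg endomorphism algebra of $T_U^+$ has the same Hochschild homology as $A$ \cite{K}. It has no cohomology in positive degrees, so its ${\rm HH}_0$ is $E/[E,E]$, where $E=\End(T_U^+)$. Since $E/{\rm rad}\,E\cong K^l$, we get ${\rm rad}\,E=[E,E]$. This equality passes to the quotient $A_U$. Thus $K[t]/(t^2)$ is not a reduction of $A$.
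\end{Remark}

\end{document}
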